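\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,latexsym}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newenvironment{proof}{\medskip\noindent{\bf Proof:}\hspace{1mm}}{\hfill$\Box$\medskip}
\def\qed{\hfill$\Box$\medskip}

\title{The diameter threshold for decompositions of hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $P_k(n,\epsilon,d)$ be the number of subhypergraphs of diameter at most $d$ needed, in the worst case, to partition all but $\epsilon n^k$ edges of a $k$-uniform hypergraph on $n$ vertices. Fox and Sudakov found its order of magnitude for graphs and made two conjectures for $k\geq3$. We settle both. For $n$ polynomially large in $1/\epsilon$, we prove that $P_k(n,\epsilon,d)=\Theta(\epsilon^{1-k})$ if and only if $d\geq k^2-k+2$. This confirms one conjecture with the best possible diameter. The other, that $P_k(n,\epsilon,3)=O(\epsilon^{-k})$, is false for every $k\geq3$, and the exponent must be at least $(2-o(1))k$. We also lower the upper bound on this exponent from exponential to quasipolynomial in $k$. For graphs, $d\geq4$ and large $n$, we obtain the exact value $\lceil 1/(8\epsilon)\rceil$.
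\end{abstract}

\section{Introduction}

A (tight) {\it path} of length $\ell$ in a $k$-uniform hypergraph, or {\it $k$-graph}, is a sequence of $\ell+k-1$ distinct vertices, any $k$ consecutive of which form an edge. A set of edges $H$ has {\it diameter} at most $d$ if any two distinct vertices covered by $H$ are the ends of a path in $H$ of length at most $d$. For $k=2$ these are the usual notions. Our subject is the number of sets of small diameter needed to partition most of the edges of a $k$-graph.

\begin{definition}
Let $P_k(n,\epsilon,d)$ be the least $\ell$ such that, after deleting at most $\epsilon n^k$ edges, any $k$-graph on $n$ vertices can be partitioned into at most $\ell$ sets of edges of diameter at most $d$.
\end{definition}

The first bounds independent of $n$ came from regularity lemmas. They are due to Polcyn and Ruci\'nski \cite{PR} for $k=2$, $d=4$, and to Polcyn, R\"odl, Ruci\'nski and Szemer\'edi \cite{PRRS} for $k=3$, $d=12$. The main theorem of Fox and Sudakov \cite{FS} shows that, for small $\epsilon$ and large $n$,
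$$P_2(n,\epsilon,2)=\Theta(n),\qquad P_2(n,\epsilon,3)=\Theta(\epsilon^{-2}),\qquad P_2(n,\epsilon,4)=\Theta(\epsilon^{-1}).$$
For general $k$ they placed $P_k(n,\epsilon,3)$ between $\Omega(\epsilon^{-k})$ and $O(\epsilon^{2-2^k})$, and proved that $P_k(n,\epsilon,d)=\Omega(\epsilon^{1-k})$ for all $d$. They conjectured that the first lower bound is tight, and that the second is tight for some $d=d(k)$.

We know of no later improvement of these bounds, but two results are related. Lichev and Luo \cite{LL} showed that a $k$-graph with $\delta{n\choose k}$ edges has a tight component with at least $\delta^k{n\choose k}$ edges. This is the size that the second conjecture calls for, without control of the diameter. Bustamante, Corsten, Frankl, Pokrovskiy and Skokan \cite{BCFPS} found dense subhypergraphs with many short connecting paths, with a density supplied by the regularity lemma.

Our first theorem proves the second conjecture for large $n$ and determines the least admissible $d(k)$. The step from diameter $3$ to diameter $4$ in graphs is the case $k=2$.

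\begin{theorem}\label{main}
For every $k\geq2$ there is $c_k>0$ such that the following hold for all sufficiently small $\epsilon>0$ and all $n\geq\epsilon^{-k^{2k}}$.\\
(a) $P_k(n,\epsilon,2)=\Theta(n^{k-1})$.\\
(b) If $d\leq k^2-k+1$, then $P_k(n,\epsilon,d)\geq\epsilon^{1-k-c_k}$.\\
(c) If $d\geq k^2-k+2$, then $P_k(n,\epsilon,d)=\Theta(\epsilon^{1-k})$.
\end{theorem}

The conjecture on diameter $3$, on the other hand, fails for every $k\geq3$. For large $k$, nearly the square of the conjectured number of parts is needed. We also show that the exponent grows much more slowly than $2^k$.

\begin{theorem}\label{three}
Let $k\geq3$ and let $\epsilon>0$ be sufficiently small in terms of $k$.\\
(a) For all $n$, $P_k(n,\epsilon,3)=O(\epsilon^{-a_k})$, where $a_k=k^{O(\log k/\log\log k)}$.\\
(b) For $n\geq\epsilon^{-2}$, $P_k(n,\epsilon,3)\geq\epsilon^{-k-1/1000}$.\\
(c) For $n\geq\epsilon^{-2}$, $P_k(n,\epsilon,3)\geq\epsilon^{-2k+O(k/\log k)}$.
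\end{theorem}

Since $P_k(n,\epsilon,3)\leq n^{k-1}$, the exponent in (c) is asymptotically the best that can hold throughout the range $n\geq\epsilon^{-2}$.

For graphs, the bound in Theorem \ref{main}(c) holds as soon as $\epsilon\geq1/n$ \cite{FS}. For hypergraphs a polynomially stronger restriction is necessary, whatever diameter is allowed.

\begin{theorem}\label{sparse}
For all $k\geq3$ and $d\geq2$ there is $\gamma>0$ such that $P_k(n,\epsilon,d)=\Theta(n^{k-1})$ whenever $n$ is large and $\epsilon\leq n^{\gamma-1}$.
\end{theorem}

Finally, for graphs and diameter at least $4$, the estimate of Fox and Sudakov can be replaced by a formula.

\begin{proposition}\label{exact}
If $0<\epsilon<1/2$, $d\geq4$ and $n$ is large in terms of $\epsilon$, then $P_2(n,\epsilon,d)=\lceil1/(8\epsilon)\rceil$.
\end{proposition}

Section \ref{reduction} contains a reduction used for our lower bounds. Theorems \ref{main} and \ref{sparse} and Proposition \ref{exact} are proved in Section \ref{mainsection}, and Theorem \ref{three} in Section \ref{threesection}. We close with some open problems. Implied constants may depend on $k$ and $d$, except for those in the exponents of Theorem \ref{three}, which are absolute. Logarithms are binary.

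\section{A reduction for lower bounds}\label{reduction}

We regard a $k$-partite $k$-graph as a set $F\subset X_1\times\cdots\times X_k$. The parts are treated as disjoint even if they are given as subsets of one set. The {\it density} of $F$ is $\delta(F)=|F|/\prod_i|X_i|$. Let $x_{-i}$ denote the tuple $x$ with its $i$th entry omitted, and put
$$\partial_iF=\{x_{-i}:x\in F\},\qquad D_i(F)=|F|/|\partial_iF|.$$
The vertices of a subhypergraph $H\subset F$ are those covered by its edges. A {\it walk} is defined like a path, except that vertices may repeat. A walk in $F$ visits the parts in a fixed cyclic order. Let $M_d(F)$ be the largest size of a set $H\subset F$ in which any two distinct vertices are the ends of a walk of length at most $d$.

The following lemma develops the idea of overlaying random copies, which Fox and Sudakov \cite{FS} used to pass from uniformity $k$ to $k+1$.

\begin{lemma}\label{pack}
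There is $c=c(k)>0$ such that, if $F$ is a $k$-partite $k$-graph, $0<\epsilon\leq c\,\delta(F)$ and $n\geq\max_iD_i(F)/\epsilon$, then
$$P_k(n,\epsilon,d)\geq c\,\epsilon^{1-k}\,\frac{D_1(F)\cdots D_k(F)}{M_d(F)}.$$
\end{lemma}

\begin{proof}
Let $C=4(2k)^k$. Adding isolated vertices changes neither $D_i=D_i(F)$ nor $M=M_d(F)$, so we may assume that $\delta=\delta(F)$ lies between $C\epsilon$ and $2C\epsilon$. The density of $\partial_iF$ is $\sigma_i=\delta|X_i|/D_i$. Put $t_i=\lceil1/(2k\sigma_i)\rceil\leq1/\sigma_i$.

For each $u\in\prod_i[t_i]$, form a copy $F_u$ of $F$ by permuting every part uniformly at random, with all choices independent. Define $G$ on the parts $[t_i]\times X_i$ as follows. The tuple $((u_i,x_i))_i$ is an edge if $x\in F_u$, and $x_{-i}\notin\partial_iF_{u'}$ whenever $u'$ differs from $u$ in exactly the coordinate $i$. Given $x\in F_u$, the second condition fails with probability at most $\sum_i(t_i-1)\sigma_i\leq1/2$. So we can choose $G$ with density at least $\delta/2$.

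Two edges of $G$ with $k-1$ common vertices have the same $u$, so $u$ is constant along a walk. Hence two vertices of the $i$th part which are joined by a walk have the same $u_i$. Any subhypergraph counted by $M_d(G)$ therefore lies within one $F_u$, and $M_d(G)\leq M$.

Since $t_i|X_i|\leq D_i/\delta\leq n/k$, we can replace each vertex of the $i$th part by $b_i\geq1$ copies so that every part has between $n/(2k)$ and $n/k$ vertices. The resulting $k$-graph has $|G|\prod b_i\geq2\epsilon n^k$ edges, so at least half of them have to be covered. Paths project to walks in $G$, so a set of diameter at most $d$ has at most $M\prod b_i$ edges. The number of sets needed is thus at least
$$\frac{|G|}{2M}\geq\frac{\delta\prod_it_i|X_i|}{4M}\geq\frac{\delta^{1-k}\prod_iD_i}{CM}.$$
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{sparse}}\label{mainsection}

We treat diameter $2$ first, then diameter $k^2-k+2$, and then the values in between.

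\subsection{Decomposing a hypergraph into diameter 2 subhypergraphs}

Any set of edges through $k-1$ common vertices has diameter at most $2$. Hence $P_k(n,\epsilon,d)\leq n^{k-1}$ for all $\epsilon\geq0$ and $d\geq2$.

For the lower bound we adapt the argument given for graphs in \cite{FS}. Take a random $k$-partite graph with parts of size $m=\lfloor n/k\rfloor$ and edge probability $1/2$, and let $F$ consist of its $k$-cliques. With probability tending to $1$, we have $|F|=\Omega(n^k)$, the graph contains no $K_{t,t}$ with $t=\lceil3\log n\rceil$, and any $s\leq\frac12\log m$ vertices outside a part have at most $2^{1-s}m$ common neighbors in it. These facts follow from Chebyshev's inequality, the union bound and Chernoff's bound.

Let $H\subset F$ have diameter at most $2$ and parts $U_1,\ldots,U_k$, with $U_1$ the largest. A path of length $2$ has both ends in one part, so vertices in different $U_i$ lie in a common edge and are adjacent in the graph. Therefore $s=\sum_{i\geq2}|U_i|\leq kt$, and
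$$|H|\leq s^{k-1}\max(2^{1-s}m,4\sqrt m)=O(n).$$
For small $\epsilon$ at least half of $F$ has to be covered, and Theorem \ref{main}(a) follows. \qed

\subsection{Decomposing a hypergraph into diameter $k^2-k+2$ subhypergraphs}

In a graph, a ball of radius $2$ has diameter at most $4$. In a hypergraph, two tight paths leaving the same vertices need not combine into a tight path. We use instead a union of tight cycles through $k-1$ fixed vertices. A random coloring, as in \cite{AYZ}, keeps the relevant arcs disjoint.

We need a theorem of Erd\H{o}s \cite{E}: for fixed $h$ and $t$, a subset of $[n]^h$ containing no product $W_1\times\cdots\times W_h$ with all $|W_j|=t$ has $O(n^{h-t^{1-h}})$ elements.

\begin{lemma}\label{cycles}
If $n$ is large and $\delta\geq n^{-k^{-2k}}$, then every $k$-graph with $n$ vertices and at least $\delta n^k$ edges has a subhypergraph of diameter at most $k^2-k+2$ with $\Omega(\delta^kn^k)$ edges.
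\end{lemma}

\begin{proof}
While some $(k-1)$-set lies in at least one but fewer than $\delta n/2$ edges, delete these edges. At least $\delta n^k/2$ edges remain. Extending them greedily gives $\Omega(\delta^kn^{2k-1})$ paths $v_1\ldots v_{2k-1}$. Call such a path {\it closable} if it extends to a {\it cycle} $v_1\ldots v_{k^2}$, that is, to a sequence of distinct vertices in which any $k$ cyclically consecutive ones form an edge.

We claim that the paths which are not closable contain no product $W_1\times\cdots\times W_{2k-1}$ with all $|W_j|=k$. Suppose they do. The $W_j$ are then disjoint. For $1\leq j\leq k$ write the interval $\{j,\ldots,j+k-1\}$ in the order
$$B_j=(k+1,\ldots,k+j-1,\ j,\ldots,k),$$
and consider the cyclic sequence $B_1B_kB_{k-1}\cdots B_2$ of length $k^2$. It begins with $B_1B_k=(1,\ldots,2k-1,k)$, and $B_{j+1}$ differs from $B_j$ in only one position. So any $k$ cyclically consecutive terms form one of the intervals. No number occurs more than $k$ times, so we may replace the occurrences of each $j$ by distinct vertices of $W_j$. This closes a path in the product, a contradiction.

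By the theorem of Erd\H{o}s, only $O(n^{2k-1-k^{2-2k}})=o(\delta^kn^{2k-1})$ paths are not closable. Color the vertices independently and uniformly with $1,\ldots,k^2$, and call a cycle {\it canonical} if its $j$th vertex has color $j$ for all $j$. For some coloring, $\Omega(\delta^kn^{2k-1})$ paths extend to canonical cycles. Fix $v_1,\ldots,v_{k-1}$ which begin $\Omega(\delta^kn^k)$ of these paths, and let $H$ be the union of all canonical cycles beginning with $v_1\ldots v_{k-1}$. The paths have distinct last edges, so $|H|=\Omega(\delta^kn^k)$.

Let $u_i$ and $w_j$ be distinct vertices of $H$ with colors $i\geq j$, lying on the cycles $u_1\ldots u_{k^2}$ and $w_1\ldots w_{k^2}$. If $j<k$, both lie on the first cycle, and an edge or an arc of that cycle joins them. Otherwise consider
$$u_i\ldots u_{k^2}\ v_1\ldots v_{k-1}\ w_k\ldots w_j.$$
Any $k$ consecutive terms are consecutive on one of the two cycles. The terms are distinct, since only the two ends can share a color. So this is a path with at most $k^2+1$ vertices, and its length is at most $k^2-k+2$.
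\end{proof}

\noindent{\bf Proof of Theorem \ref{main}(c):} Remove subhypergraphs given by Lemma \ref{cycles} until at most $\epsilon n^k$ edges are left. The number of edges stays between $2^i\epsilon n^k$ and $2^{i+1}\epsilon n^k$ for $O((2^i\epsilon)^{1-k})$ steps, and the sum over $i\geq0$ is $O(\epsilon^{1-k})$. The lower bound, due to Fox and Sudakov, is the case of Lemma \ref{pack} in which $F$ is a single edge. \qed

For graphs it is more efficient to remove vertices along with the edges.

\medskip\noindent{\bf Proof of Proposition \ref{exact}:} Choose a vertex $v$ of maximum degree. The edges meeting its neighborhood $N(v)$ have diameter at most $4$. Make them a part, delete the vertices of $N(v)$, and repeat. Suppose that after $\ell$ steps there remain $m$ vertices and the maximum degree is $\Delta$. Each step deleted at least $\Delta$ vertices, so the number of remaining edges is at most
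$$\frac{m\Delta}2\leq\frac{m(n-m)}{2\ell}\leq\frac{n^2}{8\ell}.$$
This gives the upper bound. Conversely, let $1\leq\ell<1/(8\epsilon)$. In a union of $2\ell$ disjoint cliques of nearly equal size, any $\ell$ connected subgraphs miss at least $n^2/(8\ell)-O(n)>\epsilon n^2$ edges. The complete graph rules out $\ell=0$. \qed

\subsection{Decomposing a hypergraph into subhypergraphs of smaller diameter}

Theorems \ref{main}(b) and \ref{sparse} come from a single construction.

\begin{lemma}\label{tree}
For $k,d\geq2$ there is an integer $C\geq2$ such that, for all large integers $D$ and $N\geq D^C$, there is a $k$-partite $k$-graph $F$ with parts of size at most $N$, with $|F|=\Omega(DN^{k-1})$ and $D/2\leq D_i(F)\leq2D$ for all $i$, which has the following properties.\\
(a) If $d\leq k^2-k+1$, then $M_d(F)=O(D^{k-1})$.\\
(b) If $k\geq3$, then every subhypergraph of diameter at most $d$ has $O(D)$ edges.
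\end{lemma}

For Theorem \ref{main}(b) it is enough to consider $d=k^2-k+1$. Take $D=\lfloor\epsilon^{-1/C}\rfloor$ and $N=D^C$. Then $\delta(F)=\Omega(D\epsilon)$, and Lemma \ref{pack} gives $P_k(n,\epsilon,d)=\Omega(D\epsilon^{1-k})$ for all $n\geq\epsilon^{-2}$.

For Theorem \ref{sparse}, take $N=\lfloor n/k\rfloor$, $D=\lfloor N^{1/C}\rfloor$ and $\gamma=1/(2C)$. Then $|F|\geq2\epsilon n^k$, and $\Omega(|F|/D)=\Omega(n^{k-1})$ parts are needed.

It remains to prove the lemma. We start from a hypergraph which is locally a tree, and then take a lift in which every set of small diameter is forced to be local.

A {\it gallery} of length $\ell$ is a sequence of edges $e_0,\ldots,e_\ell$ such that $e_{j-1}$ and $e_j$ differ in exactly one coordinate $\tau_j$. We call $\tau_j$ the {\it type} of the $j$th step and $\tau_1\cdots\tau_\ell$ the {\it word} of the gallery. A gallery is {\it reduced} if consecutive types differ. Two consecutive steps of the same type either cancel or merge into one. So any gallery can be reduced without changing its ends, and the new word is a subsequence of the old one.

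\begin{claim}\label{random}
Let $R=40d$ and $m=D^{R+2k^2+3}$. There is $F_0\subset[m]^k$ with at least $Dm^{k-1}/2$ edges such that\\
(i) any $k-1$ vertices lie in at most $2D$ edges;\\
(ii) any $u\leq D^k$ vertices span at most $2u$ edges;\\
(iii) in a reduced gallery of length at most $R$, every step introduces a vertex which lies in no earlier edge.
\end{claim}

\begin{proof}
Include each tuple independently with probability $p=D/m$. The number of edges is concentrated around $Dm^{k-1}$. Property (ii) fails with probability at most $\sum_{1\leq u\leq D^k}(km)^u(u^kp)^{2u}=o(1)$. By Chernoff's bound, the expected number of edges containing a set that violates (i) is $o(Dm^{k-1})$.

Consider a reduced gallery of length $\ell\leq R$ which violates (iii) only at its last step. It has $k+\ell-1$ vertices. Its $\ell+1$ edges are distinct, because $e_\ell\neq e_{\ell-1}$ and $e_\ell$ contains the vertex introduced at step $\ell-1$. So the expected number of such galleries is $O(m^{k-2}D^{R+1})=o(Dm^{k-1})$. By Markov's inequality, deleting $o(Dm^{k-1})$ edges from a suitable outcome removes all violations.
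\end{proof}

By (iii), a reduced gallery of length at most $R$ has distinct edges, and if its ends share their $i$th vertex, then it has no step of type $i$. Also, two reduced galleries with the same ends and total length at most $R$ coincide. Otherwise, following one and then the reverse of the other, and reducing, would give a closed reduced gallery of positive length.

Choose positive integers $\psi(e)$, $e\in F_0$, satisfying no nontrivial integer relation $\sum\lambda_e\psi(e)=0$ with $\sum|\lambda_e|\leq6d$. A greedy choice has to avoid at most $6d(2|F_0|+1)^{6d}$ values at each step. So, if $C$ is large enough, we can arrange that $L=\lfloor N/m\rfloor$ exceeds $6d\max\psi$, and then there is no such relation modulo $L$ either. Let every part of $F$ be $[m]\times\mathbb Z_L$, and let
$$F=\big\{((x_1,z_1),\ldots,(x_k,z_k)):\ x\in F_0,\ z_1+\cdots+z_k=\psi(x)\big\}.$$
Then $|F|\geq D(mL)^{k-1}/2$. An edge of $F$ is determined by its projection $x$ and any $k-1$ of its vertices. In particular, $D/2\leq D_i(F)\leq2D$.

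Let $H\subset F$ be such that any two distinct vertices are joined by a walk of length at most $d$. Fix $i$, let $U$ be the $i$th part of $H$, and assume $|U|\geq2$. For distinct $u=(x,z)$ and $u'=(x',z')$ in $U$, choose such a walk and project its edges to $F_0$. Omit consecutive repetitions, reduce, and discard the initial and final steps of types other than $i$. Call the resulting gallery $g(u,u')$. None of these operations changes the formal sum
$$\sigma(u,u')=\sum_{j:\tau_j=i}(e_j-e_{j-1}),$$
whose image under $\psi$ is $z'-z$. The first edge of $g(u,u')$ contains $x$ and the last contains $x'$. Its length is less than $d$, and is positive because $u\neq u'$. So it begins and ends with steps of type $i$. By (iii), $x\neq x'$ and $\sigma(u,u')\neq0$. In particular, the projection is injective on $U$.

\begin{claim}\label{local}
There is $e^*\in F_0$ from which every edge of every $g(u,u')$ can be reached by a gallery of length at most $6d$.
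\end{claim}

\begin{proof}
We may take $g(u',u)$ to be the reverse of $g(u,u')$. For distinct $u,u',u''$, the choice of $\psi$ gives $\sigma(u,u')+\sigma(u',u'')+\sigma(u'',u)=0$. Each of the three galleries therefore shares an edge with another, and any two of their edges are joined by a gallery of length at most $3d$. Fix distinct $u_0,u_1\in U$ and an edge $e^*$ of $g(u_0,u_1)$. The claim follows by considering the triples $u_0,u_1,u$ and then $u_0,u,u'$.
\end{proof}

\noindent{\bf Proof of Lemma \ref{tree}:} For each $u=(x,z)\in U$ with $x\notin e^*$, choose a shortest gallery from $e^*$ to an edge containing $x$. It is reduced, has length at most $6d$, and ends with a step of type $i$. There are $O(1)$ possible words.

Suppose that distinct $u,u'$ receive the same word $\tau_1\cdots\tau_r$, and that their galleries first differ at step $j$. Going back along one and forward along the other gives a reduced gallery $h$, from an edge containing $x$ to an edge containing $x'$, with word
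\begin{equation}\label{word}
\tau_r\cdots\tau_{j+1}\,\tau_j\,\tau_{j+1}\cdots\tau_r.
\end{equation}
By Claim \ref{local}, there are reduced galleries $h_1,h_2$ of length at most $12d$, leading from the start of $g(u,u')$ to the start of $h$ and from the end of $h$ to the end of $g(u,u')$. Both ends of $h_1$ contain $x$ and both ends of $h_2$ contain $x'$, so neither has a step of type $i$. Hence $h_1hh_2$ is reduced. Its length is at most $36d$, so it equals $g(u,u')$.

It follows that (\ref{word}) is a subsequence of the list of parts in which the original walk makes its successive replacements. This list has at most $d-1$ terms and repeats a fixed ordering of $[k]$. For distinct types $\alpha,\beta$, the gap from an $\alpha$ to a later $\beta$ and the gap from a $\beta$ to a later $\alpha$ add up to at least $k$. Pairing the gaps in the two halves of (\ref{word}) gives
$$k(r-j)\leq d-2.$$
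If $d\leq k^2-k+1$, then $r-j\leq k-2$. So the chosen galleries with a given word agree except in their last $k-1$ steps, and by (i) there are at most $(2D)^{k-1}$ of them. Thus $|U|=O(D^{k-1})$.

In case (b) we can choose the walks to be paths. Then no step is omitted, merged or discarded, and any three consecutive types in $g(u,u')$ are distinct. Since (\ref{word}) is a consecutive portion of its word, $j=r$. Thus $|U|=O(D)$.

These bounds hold for every part of $H$, and $H$ projects injectively to $F_0$. By (ii), $H$ has at most twice as many edges as vertices. \qed

\section{Decomposing hypergraphs into diameter 3 subhypergraphs}\label{threesection}

For a tuple $x$ and a vertex $a\in X_i$, let $x[a]$ be $x$ with its $i$th entry replaced by $a$. Call $H\subset X_1\times\cdots\times X_k$ {\it compact} if for any two vertices $a,b$ of $H$ there is $x\in H$ with $x[a],x[b]\in H$.

For $k\geq2$, a compact hypergraph has diameter at most $3$. Indeed, let $a\in X_i$ and $b\in X_j$ be distinct. If $i=j$, then $x[a]$ and $x[b]$ form a path from $a$ to $b$. If $i\neq j$, then either one of these edges contains both vertices, or $a,x_j,\ldots,x_i,b$ is a path of length $3$. Conversely, a middle edge of a walk of length at most $3$ from $a$ to $b$ can serve as $x$. So $M_3(F)$ is the largest size of a compact subhypergraph of $F$.

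\subsection{The upper bound}

Fox and Sudakov count complete $k$-partite $k$-graphs with parts of size two, which is the source of their exponent $2^k$. We count them on only about $2\log k$ coordinates at a time. This is enough to treat a block of coordinates as a single one and apply induction.

\begin{lemma}\label{merge}
There are $a_k$, with $a_k=k^{O(\log k/\log\log k)}$ as $k\to\infty$, such that for $0<\delta\leq1/2$ every $F\subset X_1\times\cdots\times X_k$ of density at least $\delta$ has a compact subhypergraph with at least $\delta^{a_k}\prod_i|X_i|$ edges.
\end{lemma}

\begin{proof}
For $k=1$ every $F$ is compact, so let $a_1=1$. For $k\geq2$ put $h=\max(2,\lfloor\log k\rfloor)$, and split $[k]$ into $k'=\lceil k/h\rceil$ blocks of size at most $h$. Let $\mathcal J$ be the family of unions of one or two blocks. Then $|\mathcal J|\leq k^2$, and $2^{|J|}\leq4k^2$ for $J\in\mathcal J$. Write $X_J=\prod_{i\in J}X_i$.

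For $v\in X_J$, a {\it $v$-variant} of a tuple $x$ is obtained by replacing any subset of its entries indexed by $J$ with the corresponding entries of $v$. Let $\phi_J(x)$ be the proportion of $v\in X_J$ for which all $v$-variants of $x$ lie in $F$. Put $\eta=\delta/(2k^2)$, and suppose that
$$A=\{x\in F:\phi_J(x)<\eta^{2^{|J|}-1}\}$$
has density $\alpha>0$. By $|J|$ applications of the Cauchy--Schwarz inequality, for uniformly random $x$ and $v$ all $v$-variants of $x$ lie in $A$ with probability at least $\alpha^{2^{|J|}}$. This probability is less than $\alpha\eta^{2^{|J|}-1}$, so $\alpha<\eta$.

Hence the edges which lie in none of the sets $A$ have density at least $\delta/2$. Choose $v^J\in X_J$ independently at random, and let $F_1$ consist of the edges all of whose $v^J$-variants, for every $J\in\mathcal J$, lie in $F$. For some choice,
$$\delta(F_1)\geq(\delta/2)\,\eta^{(4k^2-1)k^2}\geq\eta^{4k^4}\geq\delta^{k^8}.$$
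View $F_1$ as a $k'$-partite $k'$-graph whose parts are the sets $X_I$, with $I$ a block. By induction it has a compact subhypergraph $H_1$ of density at least $\delta^{a_k}$, where $a_k=k^8a_{k'}$. Let $H\subset F$ consist of all $v^J$-variants of edges of $H_1$, for all $J\in\mathcal J$. Note that $H_1\subset H$.

We check that $H$ is compact as a $k$-graph. Every vertex of $H$ lies in an edge of $H_1$ or is an entry of some $v^J$. If $b$ is of the second kind, then $x[b]\in H$ for every $x\in H_1$. This settles all pairs involving such a vertex. So let $a,b$ both be of the first kind. They are entries of vertices $a'\in X_I$ and $b'\in X_{I'}$ of the $k'$-graph $H_1$, and there is $x\in H_1$ with $x[a'],x[b']\in H_1$. Let $J=I\cup I'$, and obtain $y$ from $x$ by substituting all of $v^J$. Then $y$, $y[a]$ and $y[b]$ are $v^J$-variants of $x$, $x[a']$ and $x[b']$ respectively, so all three lie in $H$.

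Finally, $O(\log k/\log\log k)$ steps of the recursion take $k$ below $\sqrt k$, and each costs a factor of at most $k^8$. Summing over successive square roots gives $\log a_k=O(\log^2k/\log\log k)$.
\end{proof}

A $k$-graph with more than $\epsilon n^k$ edges has a $k$-partite subhypergraph with at least $k^{-k}\epsilon n^k$ edges. Pad each part to size $n$ with isolated vertices. Lemma \ref{merge} gives at least $(k^{-k}\epsilon)^{a_k}n^k$ edges of diameter at most $3$, and removing such sets repeatedly proves Theorem \ref{three}(a). \qed

\subsection{Hypergraphs from Sidon sets}

The natural compact subhypergraph attached to an edge $e$, used in \cite{FS}, is induced by the sets $\{a\in X_i:e[a]\in F\}$. If it were always as dense as $F$, the bound in Lemma \ref{pack} would not exceed the conjectured one. We will arrange that it is much sparser. The purpose of this subsection is to restrict the other compact subhypergraphs.

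Let $Z$ be a finite abelian group. Let $S\subset Z$ be a {\it Sidon set}, so that a sum of two elements of $S$ determines them up to order. Our examples are based on the parabola $\Pi=\{(y,y^2):y\in\mathbb F_q\}$ with $q$ odd, a construction going back to Erd\H{o}s and Tur\'an \cite{ET}. We say that a point $a\in Z$ lies on the {\it line} $z\in Z$ if $a+z\in S$. Two distinct points lie on at most one common line.

Let $X_1,\ldots,X_k\subset Z$, and let $F\subset X_1\times\cdots\times X_k$ be such that $\sum_ix_i\in S$ for all $x\in F$. For $x\in F$ put $\lambda_i(x)=\sum_{j\neq i}x_j$. Every $a\in X_i$ with $x[a]\in F$ lies on the line $\lambda_i(x)$. Call lines $z,z'$ {\it $(i,j)$-compatible} if $z=\lambda_i(x)$ and $z'=\lambda_j(x)$ for some $x\in F$.

Suppose that for an index $i$ we are given a line $z_i$ and a set $E_i$ of points off it. For a point $a$ on $z_i$, let $L_i(a)$ consist of $z_i$ and the lines joining $a$ to points of $E_i$. For $i\neq j$, points $a$ on $z_i$ and $b$ on $z_j$ are {\it linked} if some line of $L_i(a)$ is $(i,j)$-compatible with some line of $L_j(b)$.

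\begin{lemma}\label{rigid}
Fix $k$ and $K\geq1$, let $N=|Z|$ be large, and put $t=(2K+3)\lceil\log 2N\rceil$. There is $F'\subset F$ with $|F'|=\Omega(|F|)$ such that every compact $H\subset F'$, with parts $U_1,\ldots,U_k$, has the following properties.\\
(a) Any two points of $U_i$ are collinear, and $U_i$ is covered by at most $t^2$ lines.\\
(b) Let $i\neq j$. Suppose that the sets $E_i$ and $E_j$ of points of $U_i$ off a line $z_i$ and of $U_j$ off a line $z_j$ each have fewer than $K$ elements. Then for all $A\subset U_i\setminus E_i$ and $B\subset U_j\setminus E_j$, all but at most $t(|A|+|B|)$ pairs in $A\times B$ are linked.
\end{lemma}

\begin{proof}
Declare each line {\it open for $i$} with probability $1/2$, for every $i$, and declare each pair of vertices in different parts {\it open} with probability $1/2$, all independently. Let $F'$ consist of the $x\in F$ for which every $\lambda_i(x)$ is open for $i$ and all pairs in $x$ are open. An edge is kept with probability $\theta=2^{-k-{k\choose2}}$, so $|F'|\geq\theta|F|/2$ with probability at least $\theta/2$. It suffices to show that (a) and (b) hold with probability $1-o(1)$.

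By compactness, any two points of $U_i$ lie on a line open for $i$. The probability that, for some $i$, some $t$ points are pairwise joined by ${t\choose2}$ distinct such lines is at most $kN^t2^{-{t\choose2}}=o(1)$. If this does not happen, a maximal subset of $U_i$ with no three collinear points has fewer than $t$ elements. The lines joining its pairs cover $U_i$, unless $|U_i|=1$, when one line suffices. This gives (a).

For (b), suppose that $(a,b)\in A\times B$ is not open, and take $x\in H$ with $x[a],x[b]\in H$. No edge of $H$ contains both $a$ and $b$, so $x_i\neq a$ and $x_j\neq b$. Thus $\lambda_i(x)$ joins $a$ to another point of $U_i$ and belongs to $L_i(a)$. Similarly $\lambda_j(x)\in L_j(b)$, and so $a,b$ are linked. In other words, all unlinked pairs in $A\times B$ are open.

The set of unlinked pairs is determined by $i,j,z_i,z_j,E_i,E_j,A,B$, without reference to the random choices. There are at most $k^2(2N)^{2K+u}$ choices for these data with $|A|+|B|=u$. So (b) fails with probability at most $\sum_{u\geq1}k^2(2N)^{2K+u}2^{-tu}=o(1)$.
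\end{proof}

\subsection{A counterexample in every uniformity}

Here we prove Theorem \ref{three}(b). Let $W\subset\mathbb Z_6^3$ consist of the $120$ triples with distinct entries. For $v\in W$, there are four choices of $w_i$ with $v[w_i]\in W$, namely $v_i$ and the three elements missing from $v$. Of the resulting $64$ triples $w$, exactly $1+9+18+6=34$ lie in $W$. We will amplify the inequality $34/64<120/216$.

Let $r$ be large, let $Q=120^r$, and let $q$ be a prime between $Q^7$ and $2Q^7$. Regard $W^r$ as a subset of $A=A_1\oplus A_2\oplus A_3$, where $A_i=\mathbb Z_6^r$. Choose disjoint sets $T_w\subset\mathbb F_q$, $w\in W^r$, by assigning each element independently to $T_w$ with probability $Q^{-2}$ for every $w$, and to no set otherwise. Then
$$S=\{(w,y,y^2):w\in W^r,\ y\in T_w\}$$
is a Sidon set in $Z=A\times\mathbb F_q^2$, since $y$ determines $w$. A representation $\zeta=s+s'-s''$ with $s,s',s''\in S$ is {\it nontrivial} if $s''\notin\{s,s'\}$.

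\begin{claim}\label{reps}
We can choose the $T_w$ so that $|T_w|=\Theta(Q^5)$ for all $w$, and every $\zeta\in Z$ has $O(Q)$ nontrivial representations with prescribed $A$-components of $s$ and $s'$. In particular, it has $O(Q^3)$ nontrivial representations in all.
\end{claim}

\begin{proof}
The sizes follow from Chernoff's bound. Fix $\zeta$, with last two coordinates $\alpha,\beta$, and fix the $A$-components of $s,s'$, which determine that of $s''$. The parameters of a nontrivial representation satisfy
$$y''=y+y'-\alpha,\qquad 2(y-\alpha)(y'-\alpha)=\alpha^2-\beta\neq0.$$
There are at most $q$ such triples, each element of $\mathbb F_q$ occurs in at most four, and at most two have a repeated entry. The others can be split into ten classes of pairwise disjoint triples. In each class, the number of triples whose entries fall into the prescribed sets is binomial with mean at most $qQ^{-6}\leq2Q$. It exceeds $12Q$ with probability at most $2^{-12Q}$, and there are only $Q^{O(1)}$ events to consider.
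\end{proof}

Let $X_i=A_i\times\mathbb F_q^2$, let $F$ consist of all $x\in X_1\times X_2\times X_3$ with sum in $S$, and let $F'$ be given by Lemma \ref{rigid} with $K=1$. Thus $t=O(r)$. Since $|F|=|S|q^4$, $|S|=\Theta(Q^6)$ and $|\partial_iF|\leq30^rq^4$, we have
\begin{equation}\label{params}
\delta(F')=\Omega(216^{-r}Q^{-8}),\qquad D_i(F')=\Omega(30^{-r}Q^6),\qquad D_i(F')\leq|S|.
\end{equation}

\begin{claim}\label{small}
$M_3(F')=O(34^rQ^6)$.
\end{claim}

\begin{proof}
Let $H\subset F'$ be compact, with parts $U_1,U_2,U_3$. We first count the edges $x\in H$ whose vertices lie on three given lines $z_1,z_2,z_3$. Writing $s_i=x_i+z_i$ and $s=x_1+x_2+x_3$, we have
$$s_2+s_3-s=z_1+z_2+z_3-s_1.$$
If this representation is trivial, then $z_1+z_2+z_3$ equals $s_1+s_2$ or $s_1+s_3$. As $S$ is a Sidon set, this accounts for at most $4|S|$ edges. Choosing $s_1$ first and applying Claim \ref{reps}, we get $O(|U_1|Q^3+Q^6)$ edges in total. Moreover, only $O(Q^6)$ of them have a prescribed $A$-component of $s$. Indeed, this component fixes those of all $s_i$, leaving $O(Q^5)$ choices for $s_1$ and $O(Q)$ nontrivial representations for each.

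Suppose that $U_1$ is not contained in a line. Given a line $z$, take $a'\in U_1$ off it. Each $a\in U_1$ on $z$ is joined to $a'$ by a line $z'$, and
$$a'+z=(a+z)+(a'+z')-(a+z')$$
is a nontrivial representation because $a'+z\notin S$. Hence $z$ contains $O(Q^3)$ points of $U_1$, and $|U_1|=O(t^2Q^3)$. Summing over the triples of covering lines gives $|H|=O(t^8Q^6)=O(34^rQ^6)$. The same bound holds if $|U_1|\leq2t$.

By symmetry, we may now assume that each $U_i$ lies on a line $z_i$ and has more than $2t$ points. By Lemma \ref{rigid}(b), the three lines are pairwise compatible. The $A$-component of $\lambda_i(x)$ is that of $\sum_jx_j$ with its $i$th entry replaced by zero. It follows that there is a single $v\in W^r$ such that, for each $i$, the $A$-component of $z_i$ is $v$ with its $i$th entry replaced by zero. If $w\in W^r$ is the $A$-component of the sum of an edge $x\in H$, then $x_i+z_i\in S$ gives $v[w_i]\in W^r$ for all $i$. This leaves $34^r$ choices for $w$, each with $O(Q^6)$ edges.
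\end{proof}

For $k>3$, add $k-3$ parts of size one, and include the new vertices in every edge of $F'$. This changes none of $\delta(F')$, $\prod_iD_i(F')$ and $M_3(F')$. Given a small $\epsilon$, choose $r$ so that $\epsilon=\Theta(216^{-r}Q^{-8})$, with constants small enough for Lemma \ref{pack} to apply. By (\ref{params}) and Claim \ref{small}, for $n\geq\epsilon^{-2}$ we obtain
$$P_k(n,\epsilon,3)=\Omega\left(\frac{\epsilon^{1-k}Q^{12}}{(30^3\cdot34)^r}\right)=\Omega\left(\epsilon^{-k}\Big(\frac{160}{153}\Big)^r\right).$$
Since $\log(160/153)/\log(216\cdot120^8)=0.00102\ldots$, Theorem \ref{three}(b) follows. \qed

\subsection{A stronger bound for large uniformity}

In proving Theorem \ref{three}(c) we may assume that $k$ is large, by part (b). We replace $W$ by a geometric condition, in the spirit of Behrend's construction \cite{B}. The vertices of an edge will be nearly orthogonal vectors, while compatible lines will be strongly correlated.

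Fix a prime $p$ between $k^{1/8}$ and $2k^{1/8}$, and put $h=\lfloor p/4\rfloor$ and $K=2\lceil\log p\rceil$. Let $r$ be large in terms of $k$, let $q=p^r$, and let $Z=\mathbb F_q^2$. Identify the additive group of $\mathbb F_q$ with $\mathbb Z_p^r$. For $z\in Z$, let $\bar z\in\mathbb Z^r$ be the vector with entries in $(-p/2,p/2)$ representing its first coordinate. Let $X$ consist of the $z$ with $\bar z\in\{-h,\ldots,h\}^r$. Then $|X|\geq(p/3)^rq$, and since $2h<p/2$,
\begin{equation}\label{lift}
\overline{a+z}=\bar a+\bar z\qquad\mbox{whenever }a,\ a+z\in X.
\end{equation}
Let $\sigma^2=h(h+1)/3\leq p^2/16$ be the variance of a uniform element of $\{-h,\ldots,h\}$. We use the inner product $\langle u,v\rangle=(r\sigma^2)^{-1}\sum_lu_lv_l$ and its norm.

Let $F_0$ consist of the $x\in X^k$ such that $s=\sum_ix_i$ lies in $\Pi\cap X$, and every entry of the Gram matrix of $\bar x_1,\ldots,\bar x_k,\bar s$ is within $1/k$ of the corresponding entry of the identity matrix.

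\begin{claim}
$\delta(F_0)\geq\frac12(6p)^{-r}$.
\end{claim}

\begin{proof}
The nontrivial Fourier coefficients of the uniform distribution on $\{-h,\ldots,h\}\subset\mathbb Z_p$ have modulus at most $1/((2h+1)\sin(\pi/p))\leq0.7$. So a sum of at least $k-1$ independent such variables is uniform modulo $p$ up to a relative error of $\xi=p\,(0.7)^{k-1}$. Hence $u_1+\cdots+u_k\equiv u_0\pmod p$ has at least $(2h+1)^k/6$ solutions in $\{-h,\ldots,h\}$. In a random solution, any two of the variables are jointly uniform up to a relative error of $3\xi\leq1/(2k)$.

Taking $r$ independent solutions, we see from the law of large numbers that at least half of all choices of the first coordinates of $x_1,\ldots,x_k,s$ satisfy the condition on the Gram matrix. For each, a proportion $1/q$ of the choices of the second coordinates of $x$ gives $s\in\Pi$.
\end{proof}

Form $S$ by including each $s\in\Pi\cap X$ with $\|\bar s\|^2\leq1+1/k$ independently with probability $2^{-r}$. Let $F$ consist of the edges of $F_0$ with sum in $S$. Then $|F|\geq2^{-r-1}|F_0|$ with probability at least $2^{-r-1}$.

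\begin{claim}\label{off}
Let $g=2K+3$ and $C=K^2+2K^2g$. With probability at least $1-1/q$, for every line $z$ and any $K$ distinct points off it, at most $C$ points on $z$ are collinear with each of these $K$ points.
\end{claim}

\begin{proof}
Fix $z$ and distinct $b_1,\ldots,b_K$. If $b_j+z\in\Pi\setminus S$, then $b_j$ is collinear with no point on $z$, because $\Pi$ is a Sidon set. So assume that $b_j+z\notin\Pi$ for all $j$. Consider the points $a\in\Pi-z$ for which there are representations
$$a-b_j=s_j(a)-s_j'(a),\qquad s_j(a),s_j'(a)\in\Pi,\quad 1\leq j\leq K.$$
These representations are unique and do not depend on $S$. Every point counted in the claim is of this form, with all $s_j(a)\in S$.

If $s_j(a)=s_l(a)$ with $j\neq l$, then $b_j-b_l=s_j'(a)-s_l'(a)$ determines $s_j'(a)$. In turn, $(a+z)-s_j(a)=b_j+z-s_j'(a)\neq0$ determines $a$. So for all but $K^2$ points the values $s_j(a)$ are distinct. Also, for fixed $j$ and $s$, the equation
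\begin{equation}\label{two}
(a+z)+s_j'(a)=b_j+z+s
\end{equation}
shows that at most two points have $s_j(a)=s$. From more than $C$ points we can therefore select greedily $g$ points whose $gK$ values $s_j(a)$ are all distinct. Since $2^{-rK}\leq q^{-2}$, the claim fails with probability at most $q^{2K+2}q^g2^{-rKg}\leq1/q$.
\end{proof}

Fix $S$ for which both events hold, and let $F'$ be given by Lemma \ref{rigid}. Again $t=O(r)$, and
\begin{equation}\label{params2}
\delta(F')=\Omega((12p)^{-r}),\qquad q\geq D_i(F')\geq\delta(F')|X|=\Omega((p/36)^r).
\end{equation}

\begin{claim}\label{tiny}
$M_3(F')=O(12^{rk})$.
\end{claim}

\begin{proof}
Let $H\subset F'$ be compact, with parts $U_i$. If $|U_i|>Ct^2$, then some line $z_i$ contains more than $C$ points of $U_i$. By Claim \ref{off}, the set $E_i$ of points of $U_i$ off $z_i$ has fewer than $K$ elements. Put $U_i^*=U_i\setminus E_i$ in this case, and $U_i^*=\emptyset$ otherwise. Thus $|U_i^*|\leq q$ and $|U_i\setminus U_i^*|=O(t^2)$.

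The {\it labels} of $a\in U_i^*$ are the elements $a+z\in S$ with $z\in L_i(a)$. Each point has at most $K$ labels. By (\ref{two}), each element of $S$ is a label of at most $2K$ points of $U_i^*$. Define a graph $\Gamma$ on the disjoint union of the $U_i^*$ by joining two points in different parts if they are unlinked, or if they have labels $s,s'$ with $\sum_l(\bar s_l-\bar s_l')^2\leq r$.

The number of integer vectors $v$ with $\sum_lv_l^2\leq r$ is at most $2^r(\sum_{j\in\mathbb Z}2^{-j^2})^r\leq5^r$. Together with Lemma \ref{rigid}(b), this shows that every subgraph of $\Gamma$ has average degree at most $2kt+2kK^25^r\leq6^r$. So we can order the vertices of $\Gamma$ in such a way that each has at most $6^r$ later neighbors.

We next show that the vertices of an edge $x\in H$ which lie in $\Gamma$ nearly form a clique. Let $x_i\in U_i^*$ and $z\in L_i(x_i)$. By (\ref{lift}), $\|\bar z\|\leq3$. The Gram matrix of $\bar x_1,\ldots,\bar x_k$ has operator norm at most $2$, so $\sum_j\langle\bar z,\bar x_j\rangle^2\leq18$. Hence $|\langle\bar z,\bar x_j\rangle|>p^{-2}$ for at most $18p^4$ indices $j$. Discard all pairs $\{i,j\}$ arising in this way. There are at most $18p^4Kk$ of them.

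Suppose that $x_i,x_j$ lie in $\Gamma$ and that $\{i,j\}$ was not discarded. If they are unlinked, they are adjacent. Otherwise there are compatible lines $z\in L_i(x_i)$ and $z'\in L_j(x_j)$. For some $y\in F$ with sum $s_0$ we have $\bar z=\bar s_0-\bar y_i$ and $\bar z'=\bar s_0-\bar y_j$, so $\langle\bar z,\bar z'\rangle\geq1-4/k$. The labels $s=x_i+z$ and $s'=x_j+z'$ therefore satisfy
$$\langle\bar s,\bar s'\rangle=\langle\bar x_i+\bar z,\bar x_j+\bar z'\rangle\geq1-5/k-2p^{-2}.$$
Thus $\|\bar s-\bar s'\|^2\leq12/k+4p^{-2}\leq5p^{-2}\leq\sigma^{-2}$, and $x_i,x_j$ are again adjacent.

Let $b=\lceil6p^2\sqrt{Kk}\rceil$, so that at most $b^2/2$ pairs were discarded. If $x$ has at least $b$ vertices in $\Gamma$, then one of the first $b$ is nonadjacent to at most $b$ of the others. All but at most $2b$ of the vertices of $x$ in $\Gamma$ are later neighbors of this one. So in every case $x$ can be specified by choosing at most $2b$ positions, filling each in at most $q$ ways, and then filling each remaining position in $O(6^r)$ ways. Since $2b\log p\leq k$ for large $k$, we get $|H|=O(q^{2b}6^{rk})=O(12^{rk})$.
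\end{proof}

Given a small $\epsilon$, choose $r$ so that $\epsilon=\Theta((12p)^{-r})$ and Lemma \ref{pack} applies. By (\ref{params2}) and Claim \ref{tiny}, for $n\geq\epsilon^{-2}$ we have
$$P_k(n,\epsilon,3)=\Omega\big(\epsilon^{1-k}(p/432)^{rk}\big).$$
As $\log(p/432)/\log(12p)=1-O(1/\log k)$ with an absolute implied constant, this proves Theorem \ref{three}(c). \qed

\section{Concluding remarks}

We have not determined the exponent of $1/\epsilon$ in $P_k(n,\epsilon,3)$ when $n$ is arbitrarily large. Theorem \ref{three} places it between $(2-o(1))k$ and $k^{O(\log k/\log\log k)}$, and it would be interesting to know whether it is linear in $k$. For $k\geq3$ the exact exponent is also unknown when $4\leq d\leq k^2-k+1$, where Theorem \ref{main} shows that it exceeds $k-1$.

The lower bound on $n$ in Theorem \ref{main} is used in full only to close paths into tight cycles in Lemma \ref{cycles}, and we have not optimized it. By Theorem \ref{sparse}, no fixed diameter gives $O(\epsilon^{1-k})$ parts for all $\epsilon\geq1/n$ when $k\geq3$. It remains possible that for every $\gamma>0$ some diameter $d(k,\gamma)$ does so for all $\epsilon\geq n^{\gamma-1}$.

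\end{document}
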